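\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newlist{rome}{enumerate}{1}
\setlist[rome]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\sset}{\mathrm{sSet}}
\newcommand{\Dsset}{\sset^{\Delta^{\mathrm{op}}}}
\newcommand{\CSS}{\Dsset_{\mathrm{CSS}}}
\newcommand{\Cat}{\Dsset_{\mathrm{Cat}}}
\newcommand{\PCat}{\mathcal{P}\mathrm{Cat}(\sset)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ho}{\mathrm{ho}}
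\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\hoeq}{\mathrm{hoeq}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pp}{\mathbin{\square}}

\title{A short construction of the categorical model structure for Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moser and Nuiten that the Segal spaces are the fibrant objects of a model structure for $(\infty,1)$-categories on simplicial spaces. We keep the weak equivalences of Rezk's model structure and only shrink the class of cofibrations. This is possible because every row of a new trivial fibration is a trivial Kan fibration. Left properness, cartesian closedness, and the comparisons with complete Segal spaces and Segal categories are quick consequences.
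\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Segal space has objects, mapping spaces, and a coherently associative composition, and so it determines an $(\infty,1)$-category. The maps that induce equivalences of $(\infty,1)$-categories are the Dwyer--Kan equivalences. Rezk \cite{Rezk} constructed a model structure $\CSS$ on simplicial spaces in which these are exactly the weak equivalences between Segal spaces. However, only the \emph{complete} Segal spaces are fibrant in it, and many natural examples, such as the nerve of a nontrivial group, are not complete.

Answering a question of Schommer-Pries, Moser and Nuiten \cite[Theorem A]{MN} showed that all Segal spaces become fibrant if one allows fewer cofibrations. The purpose of this paper is to give a simpler proof of their theorem, which occupies Section~\ref{sec:construction}.

\begin{theoremA}[Moser--Nuiten]\label{thmA}
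The category $\Dsset$ of simplicial spaces carries a cofibrantly generated model structure $\Cat$ with the following properties.
\begin{rome}
\item A map $f\colon A\to B$ is a cofibration if and only if it is a monomorphism and $f_0$ extends to a weak equivalence $A_0\amalg R\to B_0$ for some set $R$.
\item An object is fibrant if and only if it is a Segal space.
\item A map between Segal spaces is a weak equivalence if and only if it is a Dwyer--Kan equivalence.
\item A map between Segal spaces is a fibration if and only if it is an isofibration.
\end{rome}
\end{theoremA}

The proof in \cite{MN} builds the weak equivalences from the Dwyer--Kan equivalences by means of the recognition theorem of Guetta, Moser, Sarazola, and Verdugo \cite{GMSV}. One hypothesis of that theorem asks for path objects, which are obtained by studying the quasi-category and the Segal groupoid underlying a Segal space. The hardest hypothesis is that every trivial fibration, between arbitrary simplicial spaces, has a fibrant replacement that is a Dwyer--Kan equivalence. It is verified in \cite[\S3.6]{MN} by showing that certain base change functors are left Quillen, through an explicit filtration of the pullback of an inner horn. Candeias and Guti\'errez \cite{CG} have since adapted this strategy to dendroidal spaces.

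We instead take the weak equivalences to be those of $\CSS$ from the outset. The existence of the model structure then comes down to a single assertion: a map $X\to Y$ that lifts against the cofibrations in (i) is a weak equivalence in $\CSS$. This becomes easy when the map is read by rows rather than by columns. Each inclusion $\partial F[m]\times\Delta[n]\to F[m]\times \Delta[n]$ is a cofibration, even for $m=0$, because $\Delta[n]$ is contractible. So each row $X_{-,n}\to Y_{-,n}$ is a trivial Kan fibration, and a simplicial space is the realization of its rows. No path objects, filtrations by horns, or results on quasi-categories are needed.

Having the same weak equivalences as $\CSS$ also shortens the proofs of \cite[Theorems B and C]{MN}, which we recover in Section~\ref{sec:consequences}.

\begin{theoremA}[Moser--Nuiten]\label{thmB}
The model category $\Cat$ is left proper and cartesian closed, and it is Quillen equivalent to the model categories for complete Segal spaces and for Segal categories.
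\end{theoremA}

Beyond standard homotopical algebra, our proof of Theorem~\ref{thmA} relies on Smith's theorem and on the results of Rezk stated as Theorems~\ref{thm:rezk} and~\ref{thm:hoeq}. These include Rezk's description of the weak equivalences between Segal spaces, which \cite{MN} invokes only after the model structure has been built. No result of \cite{MN} or \cite{GMSV} is used.

Several ideas are borrowed. The sets $\cI$ and $\cJ$ below, the statements of Propositions~\ref{prop:iso}, \ref{prop:cof}, and~\ref{prop:DK}, and the use of the $0$-coskeleton come from \cite{MN}. That weak equivalences in $\CSS$ can be established row by row goes back to Joyal and Tierney \cite[\S4]{JT}, and a realization argument also occurs as one step of \cite[\S3.6]{MN}. The double factorization that identifies the fibrations is a known device; see Stanculescu \cite[Lemma 1.1 and Proposition 1.3]{Stanculescu}. Our contribution is to apply the row-wise argument directly to the trivial fibrations, and to organize the construction around it.

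\section{Segal spaces and isofibrations}

This section collects what we need about Segal spaces. Section~\ref{sec:segal} contains the definitions and Rezk's theorems, and Section~\ref{sec:iso} expresses isofibrations by a lifting property.

\begin{notation}
A simplicial space $X$ has \emph{columns} $X_m\in\sset$ and \emph{rows} $X_{-,n}$. Simplicial sets such as $\Delta[n]$, $\partial\Delta[n]$, and $\Lambda^k[n]$ are viewed as constant simplicial spaces. Rows are viewed as \emph{discrete} simplicial spaces, meaning that all their columns are sets. We write $F[m]$ for the discrete nerve of $[m]$, with boundary $\partial F[m]$ and spine $\Sp[m]$. We write $E$ for the discrete nerve of the category with two objects $0,1$ and a unique morphism between any two objects.

The simplicial mapping space is denoted by $\Map$, so that $\Map(F[m],X)=X_m$, and the pushout-product by $\pp$. The functor $X\mapsto X_0$ has a right adjoint $\cosk_0$, with $\cosk_0(K)_m=K^{m+1}$. The constant simplicial space at $X_0$ is a subobject $\sk_0X\subseteq X$, and $A\cap\sk_0B=\sk_0A$ whenever $A\subseteq B$.
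\end{notation}

\begin{notation}
For a set $\cS$ of maps, an \emph{$\cS$-fibration} is a map with the right lifting property against $\cS$, and an \emph{$\cS$-cofibration} is a map with the left lifting property against all $\cS$-fibrations. By the small object argument, the $\cS$-cofibrations form the closure of $\cS$ under pushouts, transfinite compositions, and retracts. An object $X$ is \emph{$\cS$-fibrant} if $X\to *$ is an $\cS$-fibration.
\end{notation}

\subsection{Segal spaces and Rezk equivalences}\label{sec:segal}

We use freely that the Reedy model structure on $\Dsset$ is simplicial, with the monomorphisms as cofibrations and the levelwise weak equivalences as weak equivalences.

A \emph{Segal space} is a Reedy fibrant $X$ for which the Kan fibrations $X_m\to\Map(\Sp[m],X)$ are trivial for all $m\geq2$. For $x,y\in X_{0,0}$, let $\map_X(x,y)$ be the fiber of $X_1\to X_0\times X_0$ over $(x,y)$. The \emph{homotopy category} $\ho X$ has object set $X_{0,0}$ and hom sets $\pi_0\map_X(x,y)$.

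\begin{defn}
A map $p\colon X\to Y$ between Segal spaces is
\begin{rome}
\item a \emph{Dwyer--Kan equivalence} if $\ho\, p$ is essentially surjective and all the maps $\map_X(x,y)\to\map_Y(px,py)$ are weak equivalences,
\item an \emph{isofibration} if it is a Reedy fibration and $\ho\, p$ is an isofibration of categories, i.e., every isomorphism $px\to y$ in $\ho Y$ lifts to an isomorphism in $\ho X$ with source $x$.
\end{rome}
\end{defn}

The next statement combines \cite[Theorems 7.2 and 7.7]{Rezk}. The model structure in it is a left Bousfield localization of the Reedy model structure at a set of maps, which is why it is combinatorial.

\begin{theorem}[Rezk]\label{thm:rezk}
There is a combinatorial, simplicial, cartesian closed model structure $\CSS$ such that
\begin{rome}
\item the cofibrations are the monomorphisms,
\item the levelwise weak equivalences and the maps $\Sp[m]\to F[m]$ and $E\to F[0]$ are weak equivalences,
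\item a map between Segal spaces is a weak equivalence if and only if it is a Dwyer--Kan equivalence.
\end{rome}
\end{theorem}

We call the weak equivalences of $\CSS$ \emph{Rezk equivalences}. We also need \cite[Lemma 5.8 and Theorem 6.2]{Rezk}.

\begin{theorem}[Rezk]\label{thm:hoeq}
For a Segal space $X$, the vertices of $X_1$ that are invertible in $\ho X$ are the vertices of a union of components $X_\hoeq\subseteq X_1$. Restriction along $F[1]\subseteq E$ gives a weak equivalence $\Map(E,X)\to X_\hoeq$.
\end{theorem}

\subsection{Isofibrations}\label{sec:iso}

The following lifting criterion can be read off from Theorem~\ref{thm:hoeq}.

\begin{prop}\label{prop:iso}
A Reedy fibration $p\colon X\to Y$ between Segal spaces is an isofibration if and only if it has the right lifting property against the inclusion $F[0]\to E$ of the object $0$.
\end{prop}

\begin{proof}
Since $F[1]\to E$ is a monomorphism, the maps $\Map(E,Y)\to Y_1$ and $\Map(E,X)\to\Map(E,Y)\times_{Y_1}X_1$ are Kan fibrations. Hence so are their corestrictions
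\[
\rho\colon\Map(E,Y)\to Y_\hoeq,\qquad \sigma\colon \Map(E,X)\to\Map(E,Y)\times_{Y_\hoeq}X_\hoeq .
\]
By Theorem~\ref{thm:hoeq}, $\rho$ is a trivial fibration. So is its pullback to $X_\hoeq$, and therefore so is $\sigma$, by Theorem~\ref{thm:hoeq} and 2-out-of-3. In particular, $\rho$ and $\sigma$ are surjective on vertices.

Suppose that $p$ is an isofibration. Let $e\colon E\to Y$ satisfy $e(0)=px$, and put $v=\rho(e)$. There is an isomorphism $[u]\colon x\to x'$ in $\ho X$ lying over $[v]$. As $\map_X(x,x')\to\map_Y(px,px')$ is a Kan fibration, we can choose the representative $u$ so that $pu=v$. A preimage of $(e,u)$ under $\sigma$ is a lift of $e$ starting at $x$.

Conversely, given an isomorphism $[v]\colon px\to y$ in $\ho Y$, choose $e$ with $\rho(e)=v$. A lift of $e$ starting at $x$ restricts to an isomorphism in $\ho X$ over $[v]$.
\end{proof}

\section{Construction of the model structure}\label{sec:construction}

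Call a map as in Theorem~\ref{thmA}~(i) a \emph{categorical cofibration}. We prove the following statement, which gives Theorem~\ref{thmA} in view of Theorem~\ref{thm:rezk}~(iii).

\begin{theorem}\label{thm:MS}
The categorical cofibrations and the Rezk equivalences are the cofibrations and the weak equivalences of a combinatorial model structure $\Cat$. Its fibrant objects are the Segal spaces, and its fibrations between Segal spaces are the isofibrations.
\end{theorem}

Existence will come from a special case of Smith's theorem.

\begin{theorem}[Smith]\label{thm:smith}
Let $\cM$ be a combinatorial model category with class of weak equivalences $\cW$. Let $\cI$ be a set of cofibrations of $\cM$ such that every $\cI$-fibration lies in $\cW$. Then the $\cI$-cofibrations and $\cW$ are the cofibrations and the weak equivalences of a combinatorial model structure.
\end{theorem}

Indeed, the general theorem \cite[Theorem 1.7]{Beke}, \cite[Proposition A.2.6.8]{Lurie} has two further requirements. First, $\cW$ must satisfy 2-out-of-3, be closed under retracts, and be an accessible subcategory of the arrow category. This holds in every combinatorial model category \cite[Corollary A.2.6.6]{Lurie}. Second, the $\cI$-cofibrations in $\cW$ must be closed under pushouts and transfinite compositions. This holds because they are the $\cI$-cofibrations that are trivial cofibrations in $\cM$.

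We find the set $\cI$ in Section~\ref{sec:cof} and check the hypothesis of Theorem~\ref{thm:smith} in Section~\ref{sec:rows}. Sections~\ref{sec:DK} and~\ref{sec:fib} then identify the fibrant objects and the fibrations between them.

\subsection{Cofibrations}\label{sec:cof}

We start with the condition in degree $0$.

\begin{notation}
Let $\cI_0$ consist of $\emptyset\to\Delta[0]$ and the horn inclusions $\Lambda^k[n]\to\Delta[n]$, $n\geq1$, in $\sset$. Thus the $\cI_0$-fibrations are the Kan fibrations that are surjective on vertices. Let $\cI$ consist of the maps in $\cI_0$, viewed as maps of constant simplicial spaces, together with
\[
(\partial F[m]\to F[m])\pp(\partial\Delta[n]\to\Delta[n]),\qquad m\geq1,\ n\geq0 .
\]
\end{notation}

\begin{lemma}\label{lem:deg0}
A monomorphism $K\to L$ in $\sset$ is an $\cI_0$-cofibration if and only if it extends to a weak equivalence $K\amalg R\to L$ for some set $R$.
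\end{lemma}

\begin{proof}
Such an extension is bijective on $\pi_0$, so it is still injective, and hence anodyne. Both $K\to K\amalg R$ and $K\amalg R\to L$ are then $\cI_0$-cofibrations.

Conversely, write $L=L'\amalg L''$, where $L'$ is the union of the components that meet $K$, and let $R$ contain one vertex of each component of $L''$. Choose factorizations $K\to Z'\to L'$ and $R\to Z''\to L''$ into an anodyne map followed by a Kan fibration. The Kan fibration $Z'\amalg Z''\to L$ is surjective on $\pi_0$, hence on vertices. If $K\to L$ is an $\cI_0$-cofibration, this fibration therefore has a section under $K$. Then $K\to L'$ is a retract of $K\to Z'$, and each component of $L''$ is a retract of the weakly contractible component of $Z''$ above it. So $K\amalg R\to L$ is a weak equivalence.
\end{proof}

\begin{prop}\label{prop:cof}
The $\cI$-cofibrations are exactly the categorical cofibrations.
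\end{prop}

\begin{proof}
By Lemma~\ref{lem:deg0}, the categorical cofibrations are the monomorphisms $f$ for which $f_0$ is an $\cI_0$-cofibration. This class contains $\cI$. It is closed under pushouts, transfinite compositions, and retracts, because $(-)_0$ preserves colimits. So it contains all $\cI$-cofibrations.

Conversely, factor a categorical cofibration as $A\subseteq A\cup\sk_0B\subseteq B$. The first inclusion is a pushout of $\sk_0A\to\sk_0B$, which is built from the maps in $\cI_0$. The skeletal filtration of the second attaches a cell $F[m]\times\Delta[n]$ along its boundary for each nondegenerate element of $B_{m,n}$ outside $A\cup\sk_0B$, and all of these have $m\geq1$. Both inclusions are thus $\cI$-cofibrations.
\end{proof}

\subsection{Trivial fibrations, row by row}\label{sec:rows}

The next proposition is the main step. It makes no fibrancy assumption on $X$ or $Y$.

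\begin{prop}\label{prop:rows}
Every $\cI$-fibration $p\colon X\to Y$ is a Rezk equivalence.
\end{prop}

\begin{proof}
Fix $n\geq0$. In degree $0$, the inclusion
\[
\partial F[m]\times\Delta[n]\to F[m]\times\Delta[n]
\]
is an isomorphism if $m\geq1$, and it is $\emptyset\to\Delta[n]$ if $m=0$. So it is a categorical cofibration for all $m\geq 0$, and $p$ lifts against it. This says precisely that the row $p_{-,n}\colon X_{-,n}\to Y_{-,n}$ is a trivial Kan fibration.

Consequently $p_{-,n}$ has a section $s$. Lifting against $X_{-,n}\times\{0,1\}\subseteq X_{-,n}\times E$ gives a map $X_{-,n}\times E\to X_{-,n}$ that restricts to $\id$ and $s\,p_{-,n}$ at the two ends. Since $\CSS$ is cartesian closed and $E\to F[0]$ is a Rezk equivalence, $X_{-,n}\times E$ is a cylinder object in $\CSS$. Thus $p_{-,n}$, as a map of discrete simplicial spaces, is invertible in the homotopy category of $\CSS$, so it is a Rezk equivalence.

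Finally, the co-Yoneda lemma gives a natural isomorphism
\[
X\cong\int^{[n]\in\Delta}X_{-,n}\times\Delta[n].
\]
In other words, $X$ is the realization of the simplicial object $[n]\mapsto X_{-,n}$ of the simplicial model category $\CSS$, and likewise for $Y$. These simplicial objects are Reedy cofibrant, because the latching maps of any simplicial set are injective. In a simplicial model category, realization takes objectwise weak equivalences between Reedy cofibrant simplicial objects to weak equivalences \cite[Theorem 18.6.6]{Hirschhorn}. Hence $p$ is a Rezk equivalence.
\end{proof}

Theorem~\ref{thm:smith} now applies to $\CSS$ and $\cI$, and produces the model structure $\Cat$. For the rest of this section, unqualified (trivial) cofibrations and fibrations of simplicial spaces are those of $\Cat$.

\subsection{Trivial fibrations between Segal spaces}\label{sec:DK}

To recognize the fibrations, we need one lifting statement.

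\begin{prop}\label{prop:DK}
If a map $p\colon X\to Y$ between Segal spaces is an isofibration and a Dwyer--Kan equivalence, then it has the right lifting property against all cofibrations.
\end{prop}

\begin{proof}
Put $P=Y\times_{\cosk_0(Y_0)}\cosk_0(X_0)$. We claim that the canonical map $q\colon X\to P$ is a levelwise weak equivalence. It is an isomorphism in degree $0$. For $m\geq1$, both $X_m$ and $P_m$ are Kan fibrations over $X_0^{m+1}$. By the Segal condition, the map between their fibers over a vertex $(x_0,\dots,x_m)$ is weakly equivalent to
\[
\prod_{j=1}^m\map_X(x_{j-1},x_j)\to\prod_{j=1}^m\map_Y(px_{j-1},px_j).
\]
This is a weak equivalence, which proves the claim. We may therefore factor $q$ as a Reedy trivial cofibration $X\to Z$ followed by a Reedy trivial fibration $Z\to P$. Since $p$ is a Reedy fibration, there is a retraction $r\colon Z\to X$ over $Y$.

Now consider a lifting problem for a cofibration $A\to B$ against $p$. The functor $\ho\,p$ is an essentially surjective isofibration, so it is surjective on objects. Hence the Kan fibration $p_0$ is an $\cI_0$-fibration, and by Lemma~\ref{lem:deg0} the problem has a solution $B_0\to X_0$ in degree $0$. By adjunction, this solution is a map $B\to P$ under $A$ and over $Y$. As $A\to B$ is a monomorphism, this map lifts to a map $B\to Z$ under $A$. Its composite with $r$ solves the problem.
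\end{proof}

\subsection{Fibrant objects and fibrations}\label{sec:fib}

Segal spaces and isofibrations are detected by the following maps.

\begin{notation}
Let $\cJ$ consist of
\begin{enumerate}[label=(\alph*)]
\item $(\partial F[m]\to F[m])\pp(\Lambda^k[n]\to\Delta[n])$, for $m\geq0$, $n\geq1$, and $0\leq k\leq n$,
\item $(\Sp[m]\to F[m])\pp(\partial\Delta[n]\to\Delta[n])$, for $m\geq2$ and $n\geq0$,
\item $F[0]\to E$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem:J}
The maps in $\cJ$ are trivial cofibrations. The $\cJ$-fibrant objects are the Segal spaces, and the $\cJ$-fibrations between them are the isofibrations.
\end{lemma}

\begin{proof}
The maps in $\cJ$ are monomorphisms, and they are Rezk equivalences by Theorem~\ref{thm:rezk}. In degree $0$ they are, respectively, a weak equivalence, an isomorphism, and $\{0\}\to\{0,1\}$. So they are trivial cofibrations.

A map $X\to Y$ lifts against (a) if and only if it is a Reedy fibration. It lifts against (b) if and only if the maps
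\[
X_m\to Y_m\times_{\Map(\Sp[m],Y)}\Map(\Sp[m],X),\qquad m\geq2,
\]
are trivial Kan fibrations. For $Y=*$, these two conditions say that $X$ is a Segal space, and lifting against (c) is automatic because $F[0]\to E$ has a retraction. For a Reedy fibration between Segal spaces, the displayed maps are Kan fibrations, and they are trivial by 2-out-of-3. The last assertion therefore follows from Proposition~\ref{prop:iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MS}]
The model structure exists and has the stated cofibrations and weak equivalences, by Theorem~\ref{thm:smith} and Propositions~\ref{prop:cof} and~\ref{prop:rows}. By Lemma~\ref{lem:J}, every fibration is a $\cJ$-fibration, and it only remains to show that a $\cJ$-fibration $p\colon X\to Y$ with $\cJ$-fibrant target is a fibration. The case $Y=*$ then identifies the fibrant objects.

Consider a lifting problem for a trivial cofibration $A\to B$ against $p$. Factor $B\to Y$ as a trivial cofibration $B\to B'$ followed by a fibration. Then factor $A\to B'\times_YX$ as a trivial cofibration $A\to A'$ followed by a fibration. We obtain a commutative diagram
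\[
\begin{tikzcd}
A\ar[r,"\sim"]\ar[d,"\sim"'] & A'\ar[r]\ar[d,"p'"] & X\ar[d,"p"]\\
B\ar[r,"\sim"']\ar[ur,dashed] & B'\ar[r] & Y
\end{tikzcd}
\]
of solid arrows. The map $p'$ is a fibration followed by a pullback of $p$, so it is a $\cJ$-fibration. The object $B'$ is $\cJ$-fibrant because $Y$ is, and hence so is $A'$. Thus $p'$ is an isofibration between Segal spaces. It is a Rezk equivalence by 2-out-of-3, and so a Dwyer--Kan equivalence by Theorem~\ref{thm:rezk}~(iii). Proposition~\ref{prop:DK} provides the dashed arrow, whose composite with $A'\to X$ is the required lift.
\end{proof}

\begin{rem}
Smith's theorem is needed only for cofibrant generation. To factor a map by hand, first write it as $qj$, with $j$ a trivial cofibration and $q$ a fibration in $\CSS$. Then write $j=ti$, with $i$ an $\cI$-cofibration and $t$ an $\cI$-fibration. By Proposition~\ref{prop:rows}, $i$ is a Rezk equivalence, and $qt$ lifts against every $\cI$-cofibration that is a Rezk equivalence. The remaining axioms follow from the small object argument and the retract argument.
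\end{rem}

\section{Properties and Quillen equivalences}\label{sec:consequences}

We now deduce Theorem~\ref{thmB}. Section~\ref{sec:props} treats what is inherited from $\CSS$, and Section~\ref{sec:segcat} treats Segal categories.

\subsection{Comparison with complete Segal spaces}\label{sec:props}

\begin{prop}\label{prop:props}
The identity $\Cat\to\CSS$ is a left Quillen equivalence, and $\Cat$ is left proper and cartesian closed.
\end{prop}

\begin{proof}
The two model structures have the same weak equivalences, and categorical cofibrations are monomorphisms. This gives the Quillen equivalence. It also gives left properness, since $\CSS$ is left proper, all its objects being cofibrant.

The $\cI_0$-cofibrations are closed under $\pp$, as one checks on generators: $\emptyset\to\Delta[0]$ is the unit for $\pp$, and a pushout-product of horn inclusions is anodyne. Since $(f\pp g)_0=f_0\pp g_0$, Lemma~\ref{lem:deg0} shows that categorical cofibrations are closed under $\pp$. If $f$ or $g$ is moreover a Rezk equivalence, then so is $f\pp g$, by Theorem~\ref{thm:rezk}. Finally, the terminal object is cofibrant.
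\end{proof}

\subsection{Comparison with Segal categories}\label{sec:segcat}

Let $\iota\colon\PCat\to\Dsset$ be the inclusion of the full subcategory of those $X$ for which $X_0$ is a set. It has a right adjoint, and a left adjoint given by $LX=X\amalg_{\sk_0X}\pi_0X_0$. By Bergner \cite[Theorems 5.1 and 6.3]{Bergner}, the Segal category model structure on $\PCat$ has the monomorphisms as cofibrations and makes $\iota\colon\PCat\to\CSS$ a left Quillen equivalence.

\begin{prop}
The functor $\iota\colon\PCat\to\Cat$ is both a left and a right Quillen equivalence. It preserves and reflects cofibrations, fibrations, and weak equivalences.
\end{prop}

\begin{proof}
All objects of $\PCat$ are cofibrant, so Bergner's theorem implies that $\iota$ preserves and reflects weak equivalences and induces an equivalence of homotopy categories. A map in $\PCat$ is a monomorphism if and only if it is a categorical cofibration. Hence $\iota$ is a left Quillen equivalence. Being fully faithful and preserving trivial cofibrations, it reflects fibrations. It remains to show that $L$ is left Quillen.

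Let $i\colon A\to B$ be a categorical cofibration. Then $Li$ is a monomorphism, because $\pi_0(i_0)$ is injective and $A\cap\sk_0B=\sk_0A$. Suppose that $i$ is trivial, and let $B'=LA\amalg_AB$. Then $LA\to B'$ is a trivial cofibration in $\Cat$. In particular $B'$ is cofibrant, so $B'_0\to\pi_0B'_0$ is a weak equivalence. Its pushout $B'\to LB'\cong LB$ along the monomorphism $\sk_0B'\to B'$ is a levelwise weak equivalence. Therefore the composite $Li\colon LA\to B'\to LB$ is a weak equivalence.
\end{proof}

\end{document}
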